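\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers,sort]{natbib}

\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{\bf The average degree that forces disjoint cycles\\ of given sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $k\geq 2$ and $r\geq 3$ with $r\neq 4$, we show that a graph with at least $kr$ vertices and average degree at least $2k\ceil{r/2}-2$ has $k$ vertex disjoint cycles of order at least $r$. More generally, we determine the average degree that forces any given $2$-regular graph as a minor. The bounds are sharp, and prove conjectures of Harvey and Wood and of Cs\'oka, Lo, Norin, Wu and Yepremyan.
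\end{abstract}

\section{Introduction}
Two classical theorems describe the cycles forced by large average degree. \citet{ErdosGallai} proved that, for $r\geq 3$, an $n$-vertex graph with more than $\tfrac12(r-1)(n-1)$ edges has a cycle of order at least $r$. \citet{CorradiHajnal} proved that minimum degree $2k$ forces $k$ (vertex) disjoint cycles in a graph of order at least $3k$, and consequently so does average degree $4k-2$. \citet{Justesen} gave the exact number of edges needed for $k$ disjoint cycles.

It is natural to ask for both conclusions at once, that is, for $k$ disjoint cycles of order at least $r$. When $r=4$, a theorem of \citet{Wang} implies that average degree $4k-1$ suffices. \citet{HarveyWood} showed that average degree $\tfrac43kr$ suffices whenever $k\geq 6$. \citet{Csoka} lowered this to $k(r+1)-2$ for all $k$, which is best possible when $r$ is odd. For even $r\geq 6$ and $k\geq 3$, \citet[Conjecture~5.6]{HarveyWood} conjectured that the correct bound is $kr-2$. We prove this conjecture, together with the case $k=2$.

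\begin{theorem}
\label{thm:equal}
Let $k\geq 2$ and $r\geq 3$ be integers with $r\neq 4$. Every graph with at least $kr$ vertices and average degree at least $2k\ceil{r/2}-2$ contains $k$ disjoint cycles of order at least $r$.
\end{theorem}

The bound is sharp for all such $k$ and $r$. Indeed, $K_{k\ceil{r/2}-1,n}$ does not contain the required cycles, and its average degree tends to $2k\ceil{r/2}-2$ as $n\to\infty$. Our proof does not need the cycles to have the same prescribed order, and the general result is best stated in terms of minors.

\section{The Minor Setting}
\label{sec:minors}
All graphs are finite, simple and non-null. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. The \emph{density} of $G$ is $e(G)/|G|$, which is half its average degree. A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges. If $H$ is a disjoint union of cycles of orders $r_1,\dots,r_k$, then $H$ is a minor of $G$ exactly when $G$ has disjoint cycles of orders at least $r_1,\dots,r_k$. For such a graph define
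\[
h(H):=\sum_{i=1}^k\ceil{r_i/2}.
\]
Thus $2h(H)$ equals $|H|$ plus the number of odd components of $H$.

The \emph{extremal function} $c(H)$ of a graph $H$ is the supremum of the densities of graphs with no $H$ minor; it is finite by a theorem of \citet{Mader}. \citet{HNW} determined $c(H)$ up to a factor $1+o(1)$ for planar $H$. For a $2$-regular graph $H$ with $k$ components, \citet{Csoka} proved that
\[
h(H)-1\leq c(H)\leq \tfrac12(|H|+k)-1.
\]
Each even component contributes $\tfrac12$ to the gap between these bounds. Call $H$ \emph{exceptional} if it is a single even cycle or a disjoint union of $4$-cycles. Our main result, which includes Theorem~\ref{thm:equal}, was conjectured by \citet[Conjecture~5.7]{HarveyWood}.

\begin{theorem}
\label{thm:main}
Let $H$ be a $2$-regular graph that is not exceptional. Every graph with at least $|H|$ vertices and average degree at least $2h(H)-2$ contains $H$ as a minor.
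\end{theorem}

Along the way we bound the cost of adding a cycle to an arbitrary graph. For odd $r$ the next theorem follows from the work of \citet{WangWu}, which gives $d+r+1$ for every $r$.

\begin{theorem}
\label{thm:add}
Let $F$ be a graph and let $d>0$ be such that every graph with average degree at least $d$ contains $F$ as a minor. For $r\geq 3$, every graph with average degree at least $d+2\ceil{r/2}$ contains the disjoint union of $F$ and $C_r$ as a minor.
\end{theorem}

Starting from the Erd\H{o}s--Gallai theorem and adding one cycle at a time, we obtain a bound with no exceptions.

\begin{corollary}
\label{cor:all}
For every $2$-regular graph $H$, every graph with average degree at least $2h(H)-1$ contains $H$ as a minor.
\end{corollary}

This is sharp for the exceptional graphs. For $C_{2h}$, take many copies of $K_{2h-1}$ sharing one vertex. For $k$ disjoint $4$-cycles, join $K_{2k-1}$ completely to a large matching, as in \citep{Wang,HarveyWood}. Hence, for every $2$-regular graph $H$,
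\[
c(H)=\begin{cases} h(H)-\tfrac12 &\text{if $H$ is exceptional,}\\ h(H)-1&\text{otherwise,}\end{cases}
\]
as conjectured by \citet{Csoka}.

An asymptotic version of this formula, in which the supremum is replaced by the upper limit as the order of the host graph tends to infinity, is attributed in \citep{Csoka} to Kapadia and Norin. Since $H$ may be disconnected, that version does not control small host graphs. Using Theorem~\ref{thm:main}, we also sharpen it to an exact result. Let $h:=h(H)$, and let $b:=1$ if $H$ is bipartite and $b:=0$ otherwise. Form the $n$-vertex graph $S_n(H)$ by joining $K_{h-1}$ completely to a graph with $n-h+1$ vertices and $b$ edges. A cycle with $j$ vertices in this clique has order at most $2j+b$, so $S_n(H)$ has no $H$ minor.

\begin{theorem}
\label{thm:exact}
Let $H$ be a $2$-regular graph that has at least two components and is not exceptional. For all sufficiently large $n$, every $n$-vertex graph with no $H$ minor has at most $(h-1)n-\binom h2+b$ edges, and $S_n(H)$ is the only one attaining this bound.
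\end{theorem}

As in \citep{Mader,HarveyWood}, we work with graphs that cannot be made denser by deletions and contractions. Say $G$ is \emph{balanced} if no minor of $G$ has greater density than $G$. For $X\subseteq V(G)$, let $e(X)$ be the number of edges with both ends in $X$. The following lemma removes a cycle of order at least $2t$ while lowering the density by at most $t$.

\begin{lemma}
\label{lem:split}
Let $t\geq 2$ be an integer and let $G$ be a balanced graph with density $\rho>t$. Then $V(G)$ has a partition into non-empty sets $A$ and $B$ such that $e(B)\geq(\rho-t)|B|$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $G[A]$ contains a cycle of order exactly $2t$;
\item[(b)] $G[A]$ contains a cycle of order at least $2t$, and $e(A)>(t-1)|A|$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:add} follows by applying Lemma~\ref{lem:split}, with $t=\ceil{r/2}$, to a minor of maximum density. The idea of splitting a graph into two dense parts is due to \citet{Csoka}, and we use the sharper partition theorem of \citet{WangWu}. The difference here is that we give the first part less density than the Erd\H{o}s--Gallai theorem requires. If this part has no long cycle, then it has two nearly complete blocks of order $2t-1$. Giving one of them to the second part pays for a vertex that extends the other to a $2t$-cycle.

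Theorems~\ref{thm:main} and \ref{thm:exact} are proved in Sections~\ref{sec:main} and \ref{sec:exact}. Lemma~\ref{lem:split} and two other lemmas that we need are proved, independently of those sections, in Section~\ref{sec:anc}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
Let $h:=h(H)$. We use induction on the number of components of $H$. If $H$ is connected, then it is a cycle of order $2h-1$ and the Erd\H{o}s--Gallai theorem applies. Now assume that $H$ is disconnected.

Choose a component $C$ of $H$ such that $t:=\ceil{|C|/2}$ is minimum and, subject to this, $|C|$ is even if possible. Let $H':=H-V(C)$ and $s:=h(H')$. Then
\begin{equation}
\label{eq:choice}
h=s+t,\qquad s\geq t\geq 2,\qquad\text{and some component of $H'$ is not a $4$-cycle.}
\end{equation}
For the last statement, if $H'$ consisted of $4$-cycles, then $C$ would be a $4$-cycle by its choice, and $H$ would be exceptional. Say a cycle is \emph{long} if it has order at least $2t$.

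Suppose the theorem fails for $H$, and let $G$ be a counterexample with $|G|+e(G)$ minimum. Let $n:=|G|$. By minimality $e(G)=(h-1)n$. Thus $n\geq 2h-1$, with equality only if $G$ is complete. A complete graph on at least $|H|$ vertices contains $H$, so $n\geq 2h$. A minor of $G$ with density greater than $h-1$ would have at least $2h\geq |H|$ vertices and would be a smaller counterexample. Hence $G$ is balanced.

Apply Lemma~\ref{lem:split} with $\rho=h-1$, and call the resulting parts $A_0$ and $B$. Then $e(B)\geq(s-1)|B|$. Since $G[A_0]$ contains a long cycle, $G[B]$ has no $H'$ minor.

\begin{claim}
\label{claim:K}
We have $s\geq 3$. Moreover, there is a set $K\subseteq B$ of size $2s-1$ such that $G[K]$ is connected, and $G[K\cup\{u\}]$ contains $H'$ for every vertex $u\notin K$ with at least two neighbours in $K$.
\end{claim}
\begin{proof}
First suppose that $H'$ is a single even cycle. Its order is $2s$, and $s\geq 3$ by \eqref{eq:choice}. By Lemma~\ref{lem:blocks}, $G[B]$ has a block of order $2s-1$ in which every two vertices are joined by a Hamiltonian path. Let $K$ be the vertex set of this block.

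Otherwise $H'$ is not exceptional, and so $|B|<|H'|\leq 2s$ by induction. Since $e(B)\geq(s-1)|B|$, it follows that $B$ is a clique of size $2s-1$ and $|H'|=2s$. As $H'$ is not a $4$-cycle, $s\geq 3$. Let $K:=B$.
\end{proof}

Let $A:=V(G)-K$ and $m:=|A|$. Then $A_0\subseteq A$ and
\[
m-2t=n-(2h-1)\geq 1.
\]
Let $U$ be the set of vertices of $A$ with at least two neighbours in $K$. Since $2\leq|K|<2(h-1)$, Lemma~\ref{lem:balanced}(c) shows that $U\neq\emptyset$. By Claim~\ref{claim:K}, and since $G$ has no $H$ minor,
\begin{equation}
\label{eq:U}
\text{every long cycle of $G[A]$ contains every vertex of $U$.}
\end{equation}

\begin{claim}
\label{claim:noexact}
$G[A]$ has no cycle of order exactly $2t$.
\end{claim}
\begin{proof}
Suppose it has one. By \eqref{eq:U}, each vertex of $A$ outside this cycle has at most one neighbour in $K$. So there are at most $2t(2s-1)+(m-2t)$ edges between $A$ and $K$. Let $u\in U$. Since $G[A]-u$ has no long cycle, the Erd\H{o}s--Gallai theorem gives
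\[
e(A)\leq (t-\tfrac12)(m-2)+(m-1)=\binom{2t}{2}+(t+\tfrac12)(m-2t).
\]
Adding at most $\binom{2s-1}{2}$ edges inside $K$, we obtain
\[
e(G)\leq\binom{2h-1}{2}+(t+\tfrac32)(m-2t).
\]
However, $e(G)=(h-1)n=\binom{2h-1}{2}+(h-1)(m-2t)$. This is a contradiction, since $m>2t$ and $h-1=s+t-1\geq t+2$.
\end{proof}

\begin{claim}
\label{claim:ham}
Every long cycle of $G[A]$ has order $m$.
\end{claim}
\begin{proof}
If $m=2t+1$, this follows from Claim~\ref{claim:noexact}. Otherwise $n>2h$. Then the ends of each edge of $G$ have at least $h-1$ common neighbours, or else contracting that edge would give a smaller counterexample.

By \eqref{eq:U}, it suffices to show that $U=A$. Suppose $y\in A-U$. By Lemma~\ref{lem:balanced}(a), $y$ has at least $h-1\geq 2$ neighbours, and at most one of them lies in $K$. Hence $N(y)\cap A$ is non-empty and induces a graph with minimum degree at least $h-2\geq 2t-2$. This graph contains a path on $2t-1$ vertices. Adding $y$ gives a cycle of order $2t$ in $G[A]$, contradicting Claim~\ref{claim:noexact}.
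\end{proof}

By Claim~\ref{claim:noexact}, the set $A_0$ satisfies outcome (b) of Lemma~\ref{lem:split}. By Claim~\ref{claim:ham}, the long cycle in $G[A_0]$ spans $A$. Thus $A_0=A$, and so $e(A)>(t-1)m$.

Label this cycle $z_1,\dots,z_m$, with indices modulo $m$. A chord $z_iz_{i+j}$, where $2\leq j\leq m-2$, creates cycles of orders $j+1$ and $m-j+1$. Neither is long, by Claim~\ref{claim:ham}. Therefore
\[
3\leq m-2t+2\leq j\leq 2t-2.
\]
So each vertex is incident with at most $2t-4$ chords, and $G[A]$ has maximum degree at most $2t-2$. Hence $e(A)\leq(t-1)m$. This contradiction proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:equal}.

\section{Proof of Theorem~\ref{thm:exact}}
\label{sec:exact}
Choose $C$, $H'$, $s$ and $t$ as in Section~\ref{sec:main}, so that \eqref{eq:choice} holds. We begin with a reduction in the style of the progressive induction of \citet{Simonovits}. Define $\phi(G):=e(G)-(h-1)|G|$, and note that $\phi(S_n(H))=b-\binom h2$ does not depend on $n$. Let $G_0$ be a sufficiently large graph with no $H$ minor and with $\phi(G_0)\geq b-\binom h2$.

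For as long as possible, delete a vertex of degree at most $h-2$, or contract an edge whose ends have at most $h-3$ common neighbours. Each step increases $\phi$ by at least $1$. By Theorem~\ref{thm:main}, the process stops after fewer than $\binom h2$ steps. Let $G$ be the resulting graph and let $n:=|G|$. Then $n$ is large, $-\binom h2\leq\phi(G)<0$, every vertex has degree at least $h-1$, and adjacent vertices have at least $h-2$ common neighbours.

It suffices to show that $G$ is a subgraph of $S_n(H)$. For then $\phi(G)\leq b-\binom h2\leq\phi(G_0)$, so no step was taken and $G_0=G=S_n(H)$.

Given $X\subseteq V(G)$, let $v$ be a non-isolated vertex of $G-X$. A \emph{link at $v$} is a longest path among those paths of $G-X$ that start at $v$, lie in the closed neighbourhood $N[v]$, and have at most $2t$ vertices. The ends of a link are adjacent, so a link of order $2t$ gives a $2t$-cycle in $G-X$. If a link has order $q<2t$, then each common neighbour of its ends is in $X$ or is one of its $q-2$ interior vertices. Hence
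\begin{equation}
\label{eq:link}
\text{the ends of a link of order $q<2t$ have at least $h-q$ common neighbours in $X$.}
\end{equation}

\begin{claim}
\label{claim:X}
There is a set $X\subseteq V(G)$ such that either
\begin{enumerate}
\item[(i)] $|X|=h-1$, and $G-X$ has $3h$ vertices that are adjacent to all of $X$, or
\item[(ii)] $t=2$, $|X|=h-2$, and $G-X$ has $3h$ disjoint edges whose ends are adjacent to all of $X$.
\end{enumerate}
\end{claim}
\begin{proof}
The degree sum of $G$ is less than $2hn$, so at least $n/2$ vertices have degree at most $4h$. At most $4h+1$ of these have any given closed neighbourhood. The sunflower lemma of \citet{ErdosRado} says that a sufficiently large family of sets of bounded size has any prescribed number of members whose pairwise intersections are all equal. We thus obtain a set $X$ and vertices $v_1,v_2,\dots$, as many as we wish in terms of $h$, such that $N[v_i]\cap N[v_j]=X$ for $i\neq j$. The sets $Y_i:=N[v_i]-X$ are disjoint. Discard the at most $4h+1$ indices with $v_i\in X$, and the at most $8ht$ indices for which the degrees of the vertices in $Y_i$ sum to more than $n/(4t)$.

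Each remaining $v_i$ is adjacent to all of $X$. Since $H$ is a minor of $K_{h,h}$, we have $|X|\leq h-1$, and equality gives (i). So assume $|X|\leq h-2$. Then there is a link at each $v_i$, and it lies in $Y_i$. By the pigeonhole principle, there are $3h$ such links that have the same order $q$, and whose ends have the same set $X'$ of common neighbours in $X$. If $t=q=2$, then $X'=X$ and $|X|=h-2$ by \eqref{eq:link}, so (ii) holds.

Otherwise $(q+1)(t-1)\geq 2t$. We construct a cycle $Z$ of order at least $2t$ that lies in the union of at most $t-1$ vertices of $X$ and at most $t-1$ of the sets $Y_i$. If $q=2t$, then a single link suffices. If $q<2t$, let $j:=\ceil{2t/(q+1)}\leq t-1$. Since $(q+1)(2t-q)\geq 2t$, we also have $j\leq 2t-q\leq h-q\leq|X'|$. Form $Z$ by joining $j$ links cyclically through $j$ vertices of $X'$.

At most $(t-1)n+n/4$ edges are incident with $V(Z)$. Since $n$ is large,
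\[
e(G-V(Z))\geq(s-\tfrac14)n-\binom h2\geq(s-\tfrac12)n.
\]
By Corollary~\ref{cor:all}, $G-V(Z)$ has an $H'$ minor. So $G$ has an $H$ minor, which is a contradiction.
\end{proof}

Fix such a set $X$, and call the $3h$ vertices in (i), or the $3h$ edges in (ii), \emph{spare}.

\begin{claim}
\label{claim:cheap}
Every cycle $Z$ of $G$ with $2t\leq|Z|\leq 4t$ has at least $t$ vertices in $X$.
\end{claim}
\begin{proof}
Suppose not. It is enough to find an $H'$ minor in $G-V(Z)$. Since $4t\leq 2h$, the cycle $Z$ avoids at least $h$ spare vertices or edges. In case (i), $G-V(Z)$ contains $K_{s,s}$, which has an $H'$ minor. In case (ii), $Z$ avoids at least $s-1$ vertices of $X$. A cycle of order at least $r$ can be formed from $\ceil{r/3}$ vertices of $X$ and equally many spare edges. For $r\geq 3$ we have $\ceil{r/3}\leq\ceil{r/2}$, with equality only when $r=4$. By \eqref{eq:choice}, therefore, $s-1$ vertices of $X$ suffice for an $H'$ minor.
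\end{proof}

\begin{claim}
\label{claim:edge}
The ends of every edge of $G-X$ have at least $h-2$ common neighbours in $X$.
\end{claim}
\begin{proof}
Otherwise $G-X$ contains a triangle, and a link at one of its vertices has order $q\geq 3$. If $q\geq 2t-1$, then this link, extended using \eqref{eq:link} if $q=2t-1$, gives a $2t$-cycle with at most one vertex in $X$. If $q\leq 2t-2$, then $t\geq 3$ and (i) holds. By \eqref{eq:link}, the ends of the link have two common neighbours in $X$. Join these by a path that avoids the link and alternates between $t-1$ vertices of $X$ and $t-2$ spare vertices. This gives a cycle of order $q+2t-3$. In either case Claim~\ref{claim:cheap} is contradicted.
\end{proof}

Suppose (ii) holds. By Claim~\ref{claim:edge}, a $3$-vertex path in $G-X$ would form a $4$-cycle with any vertex of $X$, contradicting Claim~\ref{claim:cheap}. So $G-X$ has maximum degree at most $1$, and $e(G)\leq(h-2)n+n/2$. Thus $\phi(G)\leq-n/2$, which is impossible for large $n$.

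Hence (i) holds, and it remains to show that $G-X$ has at most $b$ edges. Suppose it has at least $b+1$, and fix $b+1$ of them. By Claim~\ref{claim:edge}, at least $h-3$ vertices of $X$ are adjacent to all of their ends. Choose a component of $H$ whose order $r$ is odd if $b=0$, and is at least $6$ if $b=1$. Let $p:=\ceil{r/2}$. Then $r=2p-1+b$ and $b+1\leq p-1\leq h-3$.

The chosen edges form at most $b+1$ disjoint paths. Adding spare vertices as one-vertex paths, we obtain exactly $p-1$ disjoint paths in $G-X$, with $p+b$ vertices in total. Join them cyclically through $p-1$ vertices of $X$ to obtain a cycle of order $r$. The other $h-p$ vertices of $X$, together with unused spare vertices, give a copy of $K_{h-p,h-p}$, which contains the rest of $H$ as a minor. This contradiction proves Theorem~\ref{thm:exact}.

\section{Ancillary Lemmas}
\label{sec:anc}
The aim of this section is to prove Lemma~\ref{lem:split}. We use the following three known results.

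\begin{lemma}[\citet{WangWu}]
\label{lem:WW}
Let $\alpha,\beta>0$ be real numbers. If $e(G)\geq(\alpha+\beta+1)|G|$, then $V(G)$ has a partition into non-empty sets $A$ and $B$ with $e(A)\geq\alpha|A|$ and $e(B)\geq\beta|B|$.
\end{lemma}

\begin{lemma}[\citet{Kopylov}]
\label{lem:Kopylov}
Let $n\geq r\geq 5$. If $G$ is a $2$-connected $n$-vertex graph with no cycle of order at least $r$, then $e(G)\leq\binom{r-a}{2}+a(n-r+a)$ for some $a\in\{2,\lfloor (r-1)/2\rfloor\}$.
\end{lemma}

\begin{lemma}[\citet{Ore}]
\label{lem:Ore}
In an $n$-vertex graph with at least $\binom{n-1}{2}+3$ edges, every two vertices are joined by a Hamiltonian path.
\end{lemma}

For $X\subseteq V(G)$, let $w(X)$ be the number of edges with at least one end in $X$.

\begin{lemma}
\label{lem:balanced}
Let $G$ be a balanced graph with density $\rho$.
\begin{enumerate}
\item[(a)] $w(X)\geq\rho|X|$ for every $X\subseteq V(G)$.
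\item[(b)] Adjacent vertices have at least $\rho-1$ common neighbours.
\item[(c)] If $G[Q]$ is connected and $2\leq|Q|<2\rho$, then some vertex outside $Q$ has at least two neighbours in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) or (b) fails, then deleting $X$ or contracting the edge in question increases the density. If (c) fails, then contracting $Q$ to one vertex removes $|Q|-1$ vertices and only $e(Q)\leq\binom{|Q|}{2}<\rho(|Q|-1)$ edges, which again increases the density.
\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $t\geq 3$ be an integer, and let $J$ be a graph with $e(J)\geq(t-1)|J|$ and no cycle of order at least $2t$. Then $J$ has a block of order $2t-1$ in which every two vertices are joined by a Hamiltonian path. If $e(J)>(t-1)|J|$, then $J$ has at least two such blocks.
\end{lemma}
\begin{proof}
For each block $Q$ of $J$, let $x(Q):=e(Q)-(t-1)(|Q|-1)$. Since $\sum_Q(|Q|-1)\leq|J|-1$,
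\begin{equation}
\label{eq:blocks}
\sum_Q x(Q)\geq e(J)-(t-1)|J|+(t-1).
\end{equation}
If $|Q|\leq 2t-2$, then $x(Q)\leq 0$ because $e(Q)\leq\binom{|Q|}{2}$. If $q:=|Q|\geq 2t$, then by Lemma~\ref{lem:Kopylov}, $e(Q)$ is at most one of
\[
(t-1)(2t-3)+2(q-2t+2)\qquad\text{and}\qquad \tfrac12(t+1)t+(t-1)(q-t-1).
\]
Both are at most $(t-1)(q-1)$, since $2\leq t-1$ and $\tfrac12(t+1)\leq t-1$. So again $x(Q)\leq 0$.

Hence each block with $x(Q)>0$ has order $2t-1$. If such a block has $\mu$ non-adjacent pairs, then $x(Q)=t-1-\mu$. Thus $\mu\leq t-2\leq|Q|-4$, and Lemma~\ref{lem:Ore} applies to $Q$. Since also $x(Q)\leq t-1$, both assertions follow from \eqref{eq:blocks}.
\end{proof}

The case $t=2$ of Lemma~\ref{lem:split} needs a separate argument.

\begin{lemma}
\label{lem:four}
Every balanced $n$-vertex graph $G$ with density $\rho>2$ has a $4$-cycle $Z$ such that $e(G-V(Z))\geq(\rho-2)(n-4)$.
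\end{lemma}
\begin{proof}
Note that $n\geq 2\rho+1>5$. First suppose that two vertices $x,y$ have degree $n-1$. Let $G':=G-\{x,y\}$ and $m:=n-2\geq 2\rho-1$. Then $e(G')=(\rho-2)m+2\rho-1$, and so
\[
(m-3)\,e(G')-(\rho-2)m(m-1)=3(m-2\rho+1)\geq 0.
\]
If a uniformly random pair of vertices is deleted from $G'$, then the expected number of remaining edges is
\[
\frac{(m-2)(m-3)}{m(m-1)}\,e(G')\geq(\rho-2)(m-2).
\]
Every pair forms a $4$-cycle with $x$ and $y$, so some pair gives the required cycle.

Now assume that at most one vertex has degree $n-1$. We must find a $4$-cycle $Z$ with
\begin{equation}
\label{eq:four}
w(V(Z))\leq 2n+4\rho-8.
\end{equation}
Let $v$ be a vertex of minimum degree $\delta$, so $\rho\leq\delta\leq 2\rho$. Let $W$ be the set of vertices other than $v$ that have at least two common neighbours with $v$. By Lemma~\ref{lem:balanced}(b), $N(v)\subseteq W$. Each $u\in W$ lies on a $4$-cycle $v,x,u,y$. Since $w(\{x,y\})\leq 2n-4$,
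\[
w(\{v,x,u,y\})\leq(2n-4)+(\delta-2)+(\deg u-2).
\]
This gives \eqref{eq:four} unless $\deg u-2\rho>2\rho-\delta$. Assume that the latter holds for every $u\in W$. Every other vertex $z$ satisfies $\deg z-2\rho\geq-(2\rho-\delta)$, and the average degree is $2\rho$. It follows that $2|W|\leq n-1$.

Choose $u\in N(v)$ above, so that the $4$-cycle $Z$ consists of $v$ and three of its neighbours. Each vertex outside $W\cup\{v\}$ has at most one neighbour in $Z$. At most $3|W|-6$ edges of $G[W]$ meet $Z$, and $\delta$ edges meet $v$. Hence
\[
w(V(Z))\leq(n-1-|W|)+(3|W|-6)+\delta\leq 2n+2\rho-8,
\]
which implies \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $V:=V(G)$ and $n:=|G|$. If $t=2$, then Lemma~\ref{lem:four} gives outcome (a) with $A=V(Z)$. Now assume $t\geq 3$. For $S\subseteq V$ define
\[
f(S):=e(S)-(\rho-t)|S|.
\]
Then $f(V)=tn$, and removing one vertex from a set decreases $f$ by less than $n$.

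Choose $0<\varepsilon<\rho-t$ so small that no subgraph of $G$ has density in $[\rho-t-\varepsilon,\rho-t)$. Apply Lemma~\ref{lem:WW} with $\alpha=t-1+\varepsilon$ and $\beta=\rho-t-\varepsilon$. This partitions $V$ into non-empty sets $A$ and $B$ with $e(A)>(t-1)|A|$ and $f(B)\geq 0$. If $G[A]$ has a cycle of order at least $2t$, then (b) holds. Otherwise, let $Q_1$ and $Q_2$ be the vertex sets of two blocks of $G[A]$ given by Lemma~\ref{lem:blocks}.

Let $R:=A-(Q_1\cup Q_2)$. Since $Q_1$ and $Q_2$ are blocks, each vertex of $R$ has at most one neighbour in each of them. By Lemma~\ref{lem:balanced}(a),
\[
f(B\cup R)\geq f(B)+w(R)-2|R|-(\rho-t)|R|\geq(t-2)|R|\geq 0.
\]
Let $I:=Q_1\cap Q_2$, and let $\eta$ be the number of edges between $Q_1-I$ and $Q_2-I$. Counting vertices and edges gives
\[
f(V-Q_1)+f(V-Q_2)=f(V-I)+f(B\cup R)-\eta.
\]
As $Q_1$ and $Q_2$ are distinct blocks of $G[A]$, either $I=\emptyset$ and $\eta\leq 1$, or $|I|=1$ and $\eta=0$. In both cases the right-hand side is at least $(t-1)n\geq 2n$. So, without loss of generality, $f(V-Q_1)\geq n$.

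Since $|Q_1|=2t-1<2\rho$, Lemma~\ref{lem:balanced}(c) gives a vertex $u\notin Q_1$ with two neighbours in $Q_1$. These are joined by a Hamiltonian path of $G[Q_1]$, so $A':=Q_1\cup\{u\}$ spans a cycle of order $2t$. The set $B':=V-A'$ satisfies $f(B')>f(V-Q_1)-n\geq 0$, and in particular is non-empty. Thus $A'$ and $B'$ satisfy (a).
\end{proof}

\section{Open Problems}
Theorem~\ref{thm:main} applies to host graphs of every order, but Theorem~\ref{thm:exact} needs $n$ to be large, and some such restriction is necessary. For example, a graph whose blocks are one $K_{kr-1}$ and some cliques of order less than $r$ does not have $k$ disjoint cycles of order at least $r$. When $n$ is close to $kr$, it can have more edges than $S_n(H)$. For disjoint triangles, the following problem is solved by the theorem of \citet{Justesen}.

\begin{problem}
Given a $2$-regular graph $H$, determine for every $n$ the maximum number of edges in an $n$-vertex graph with no $H$ minor.
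\end{problem}

Our arguments use edge contractions, and so do not yield the analogous minimum degree bounds. \citet{Wang} conjectured that minimum degree $k\ceil{r/2}$ forces $k$ disjoint cycles of order at least $r$ in a graph with at least $kr$ vertices, when $r$ is odd and $k\geq 2$. He made the same conjecture for even $r\geq 6$ and $k\geq 3$, with an exception arising from two disjoint cliques; see also \citep[Conjectures~5.3 and 5.4]{HarveyWood}. We note that his construction forces an exception for odd $r$ as well. If $k\geq 3$ and $r\geq k+4$ are odd, then two disjoint cliques of order $\tfrac12(k+1)r-1$ have at least $kr$ vertices in total and minimum degree at least $\tfrac12k(r+1)$. Yet each clique contains only $\tfrac12(k-1)$ disjoint cycles of order at least $r$.

\begin{problem}
For $k\geq 2$ and $r\geq 6$, describe the graphs with at least $kr$ vertices and minimum degree at least $k\ceil{r/2}$ that do not contain $k$ disjoint cycles of order at least $r$.
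\end{problem}

For graphs with exactly $kr$ vertices, the conjecture of \citet{ElZahar} predicts that there are none.

\end{document}
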